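# Minimal modules are parabolically induced: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodwin, Topley and Westaway proved, outside a short list of exceptional orbits, that a minimal module for a reduced enveloping algebra is parabolically induced from a rigid $p$-character if its $p$-character lies in a unique sheet, or if it is stable under the centraliser. Their proof develops parabolic induction for modular finite $W$-algebras. We replace that theory by a dimension count in finite-dimensional quotients of $U_\chi(\mathfrak g)$. We also remove four of the eleven excluded orbits.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. A connected reductive $k$-group $G$ is *standard* if its derived group is simply connected, $p$ is good, and $\mathfrak g=\operatorname{Lie}G$ has a non-degenerate invariant symmetric form $\kappa$.

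For $\chi\in\mathfrak g^*$, a $U_\chi(\mathfrak g)$-module is *minimal* if its dimension is $p^{\frac12\dim G\cdot\chi}$. Let $\mathfrak p=\mathfrak l\oplus\mathfrak n$ be a parabolic subalgebra with $\chi(\mathfrak n)=0$. For a $U_\chi(\mathfrak l)$-module $V$, the *parabolically induced* module is
$$\operatorname{Ind}V=U_\chi(\mathfrak g)\otimes_{U_\chi(\mathfrak p)}V.$$
We allow $\mathfrak p=\mathfrak g$, as one must when $\chi$ is itself rigid.

Consider two lists of nilpotent orbits.

- $T_1$: $C_3(a_1)$ in $F_4$; $A_3+A_1$ in $E_6$; $D_6(a_2)$ in $E_7$; and $E_6(a_3)+A_1$, $D_6(a_2)$, $E_7(a_2)$, $E_7(a_5)$ in $E_8$.
- $T_2$: $A_3+A_2$ in $E_7$; and $A_3+A_2$, $E_7(a_4)$, $D_7(a_2)$ in $E_8$.

**Theorem.** *Let $G$ be simple and standard, and let $\chi\in\mathfrak g^*$ be nilpotent with orbit not in $T_1$.*

1. *If $\chi$ lies in a unique sheet, then every minimal $U_\chi(\mathfrak g)$-module is parabolically induced from a minimal module with rigid $p$-character.*
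2. *Every $G^\chi$-stable minimal $U_\chi(\mathfrak g)$-module is parabolically induced from a minimal module with rigid $p$-character.*

**Previous results.** Premet [P1] proved that $p^{\frac12\dim G\cdot\chi}$ divides the dimension of every $U_\chi(\mathfrak g)$-module. Premet and Topley [PT2] proved that minimal modules exist. Goodwin and Topley [GT] proved that minimal $\mathfrak{gl}_n$-modules are induced. For orbits outside $T_1\cup T_2$, the Theorem is the main result of Goodwin, Topley and Westaway [GTW, Theorem 1.1]. To my knowledge theirs is the only previous proof. The characteristic zero analogue is due to Premet and Topley [PT1].

The list $T_1$ is Table 0 of [PT1]. Its copy in [GTW, Table 1] has $D_6(a_1)$ in place of $D_6(a_2)$ in type $E_7$. This is a misprint: the proof in [GTW] uses the equality (D1) below, and the induced $E_7$-orbit for which it fails is $D_6(a_2)$. We use the correct list. Thus $D_6(a_1)$ is covered here, and nothing is claimed for $D_6(a_2)$.

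**What is new.** The main contribution is the proof. Put $c=\dim\mathfrak g^\chi/[\mathfrak g^\chi,\mathfrak g^\chi]$ and $D=p^{\frac12\dim G\cdot\chi}$. There are two steps.

- If $\operatorname{Mat}_D(Z)$ is a quotient of $U_\chi(\mathfrak g)$ with $Z$ commutative, then $\dim Z\le p^c$ (§3).
- Modules induced from a Levi subalgebra with $r$-dimensional centre already account for such a quotient with $\dim Z=p^r$ (§4).

If $c\le r$, there is no room for another minimal module. The same count works for stable modules.

We do not use $W$-algebras, the equivalences of Premet and Skryabin, transverse slices, representation schemes, or any result of [GTW]. The case-by-case reduction modulo $p$ in [GTW, §7] is replaced by one uniform lemma (§5). The theorem of [GTW] is proved by the end of §6. The orbits in $T_2$ are new and are treated in §7.

**Credit.** Comparing $c$ with the rank of a sheet is the strategy of [P3, PT1, GTW]. The parabolic subgroups in §6 are those of [GTW], and the use of Fu's results in §7 follows [PT1]. Degenerating $U_\chi(\mathfrak g)$ to a truncated Poisson algebra is an idea of Premet and Skryabin [PSk]. Like [GTW], we quote the existence of minimal modules and published numerical data on nilpotent orbits.

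## 2. Notation and quoted results

In §§2–4, $G$ is any standard group. Levi subgroups of standard groups are standard.

Fix a nilpotent $e\in\mathfrak g$, and put
$$\chi=\kappa(e,-),\qquad 2d=\dim\mathfrak g-\dim\mathfrak g^e=\dim G\cdot e,\qquad D=p^d.$$
Let $\gamma$ be a cocharacter associated to $e$, with grading $\mathfrak g=\bigoplus\mathfrak g(i)$. Then $e\in\mathfrak g(2)$ and $\mathfrak g^e\subseteq\bigoplus_{i\ge0}\mathfrak g(i)$. The centraliser $C$ of $\gamma$ in $G^e$ is a reductive Levi factor of $G^e$ [J2, §5]. Let $\Gamma(e)=G^e/Z(G)(G^e)^\circ$, the component group of the centraliser in the adjoint group.

Put $\mathfrak c=\mathfrak g^e/[\mathfrak g^e,\mathfrak g^e]$ and $c(e)=\dim\mathfrak c$. For a subgroup $H\le C$, put
$$c_H(e)=\dim\Big(\mathfrak c\Big/\sum_{h\in H}(h-1)\mathfrak c\Big).$$

We recall some standard facts from [PSt, §2]. Let $P=LN$ be a Levi decomposition of a parabolic subgroup, with $\mathfrak g=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n$.

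- The centre $\mathfrak z(\mathfrak l)=\operatorname{Lie}Z(L)$ is dual to $\mathfrak l/[\mathfrak l,\mathfrak l]$ under $\kappa$. It contains an element $z$ with $\mathfrak g^z=\mathfrak l$.
- Let $L'$ be the product of the simple factors of $L$ not of type $A_{mp-1}$. Then $L'$ is standard, $\mathfrak l'=\operatorname{Lie}L'$ is perfect, and $\mathfrak l=\mathfrak l'\oplus\mathfrak l''$ for an ideal $\mathfrak l''$.
- If $e\in\mathfrak p$ has $\mathfrak l$-component $e_0$, then $\dim\mathfrak g^e\ge\dim\mathfrak l^{e_0}$. Equality holds exactly when $G\cdot e$ is induced from $L\cdot e_0$.

Call $(P,L)$ a **datum** for $e$ if
$$e\in\mathfrak p,\qquad \dim\mathfrak g^e=\dim\mathfrak l^{e_0},\qquad e_0\in\mathfrak l'.$$
Its *rank* is $\dim\mathfrak z(\mathfrak l)$. It is *rigid* if $e_0$ is rigid in $\mathfrak l$. A sheet $\mathcal S\ni e$ gives a rigid datum whose rank is the rank $\dim\mathcal S-2d$ of the sheet [PSt, Theorem 2.8]. Here $e_0\in\mathfrak l'$ is automatic, since only the zero orbit is rigid in type $A$.

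For any datum, $\chi(\mathfrak n)=0$, $\chi|_{\mathfrak l}=\kappa(e_0,-)$, and $d=\dim\mathfrak n+\frac12\dim L\cdot e_0$. So $\operatorname{Ind}$ takes minimal modules to minimal modules.

We quote two results on representations.

**(A)** Minimal modules exist for every standard group and every $p$-character [PT2, Theorem 1.1].

**(B)** (Kac–Weisfeiler, Friedlander–Parshall.) Suppose $z\in\mathfrak z(\mathfrak l)$ has $\mathfrak g^z=\mathfrak l$, and $e_0\in\mathfrak l$ is nilpotent. For $\eta=\kappa(z+e_0,-)$, parabolic induction is an equivalence from $U_\eta(\mathfrak l)$-modules to $U_\eta(\mathfrak g)$-modules [FP, Theorem 3.2], [J1, §7.4].

The next two facts concern only nilpotent orbits of simple $G$. They are not used before §5.

**(C)** Under the usual bijection with nilpotent orbits in characteristic zero, the following are unchanged.

- The weighted Dynkin diagram, which determines $\gamma$ up to conjugacy, and the group $\Gamma(e)$ [P2, MS]. This group has order prime to $p$, and is a $2$-group in classical types.
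- Rigidity, and the sheets containing $e$ together with their ranks. See [Ke, Sp] for classical types and [PSt, Theorems 1.3, 1.4] for exceptional types.
- The number $c(e)$. See [PSt, §1 and Tables 3, 4], and [PT1, Theorem 3(i), Remark 1] for classical types.

**(D)** The following hold in characteristic zero, where $c_C(e)$ is the number called $c_\Gamma(e)$ in [PT1].

- **(D1)** Suppose $e$ lies in a unique sheet, as always happens in type $A$. If $\mathfrak g$ is exceptional, suppose also that $e$ is neither rigid nor in $T_1$. Then $c(e)$ equals the rank of the sheet [PT1, Theorem 1, Remark 1, Tables 1–6], [dG, Proposition 2].
- **(D2)** Let $\mathfrak g$ be orthogonal or symplectic, and let $e$ have Jordan type $\lambda$, padded with zeros. If $e$ lies in more than one sheet, then
$$c_C(e)=s(\lambda):=\sum_i\lfloor(\lambda_i-\lambda_{i+1})/2\rfloor.$$
If $\lambda_i-\lambda_{i+1}\le1$ for all $i$, then $e$ lies in a unique sheet. See [PT1, Theorem 3 and the paragraph after it].
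- **(D3)** Let $\mathfrak g$ be exceptional. If $e$ lies in more than one sheet and is not in $T_1\cup T_2$, then $e$ is even [dGE]. If $e$ is even, then $c_C(e)$ is the number of labels $2$ on its weighted Dynkin diagram [PT1, Proposition 13].

## 3. The upper bound

**Proposition 1.** *Let $A=U_\chi(\mathfrak g)/I$ be nonzero, and let $Z$ be a central unital subalgebra of $A$.*

(a) *We have $\dim A\ge D^2\dim Z$.*

(b) *Suppose equality holds, and $H\le C$ preserves $I$ and fixes $Z$ pointwise. Then $\dim Z\le p^{c_H(e)}$.*

*Proof.* We use the Kazhdan filtration. Give $\mathfrak g(i)$ weight $i+2$, and let $F_m\subseteq A$ be spanned by the products of homogeneous elements of total weight at most $m$. Consider the relations
$$xy-yx=[x,y],\qquad x^p=x^{[p]}+\chi(x)^p$$
for homogeneous $x,y$. The term $[x,y]$ has weight $2$ less than $xy$. The term $x^{[p]}$ has weight $2p-2$ less than $x^p$. Also $\chi(x)=0$ unless $x$ has weight $0$. Hence $F_m$ is spanned by the PBW monomials of weight at most $m$ with exponents less than $p$. In particular, the filtration is finite.

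Thus $B=\operatorname{gr}A$ is a commutative algebra of dimension $\dim A$. It is generated by the symbols $\bar x$ of homogeneous $x\in\mathfrak g$, and we extend $x\mapsto\bar x$ linearly. Since $(\bar x-\chi(x))^p=0$, the algebra $B$ is local. Its maximal ideal $\mathfrak m$ is generated by the elements $\bar x-\chi(x)$, and $b^p=0$ for all $b\in\mathfrak m$.

Since $[F_a,F_b]\subseteq F_{a+b-2}$, commutators give a Poisson bracket on $B$ with $\{\bar x,\bar y\}=\overline{[x,y]}$. The subalgebra $Y=\operatorname{gr}Z$ satisfies $\{B,Y\}=0$ and $\dim Y=\dim Z$.

(a) The form $\chi([-,-])$ on $\mathfrak g$ has radical $\mathfrak g^e$. Choose a basis $x_1,\dots,x_{2d}$ of a complement to $\mathfrak g^e$, and put $y_i=\bar x_i-\chi(x_i)$. The matrix $(\{y_i,y_j\})$ is invertible modulo $\mathfrak m$, hence invertible. So there are $B$-linear combinations $\partial_i$ of the derivations $\{y_j,-\}$ with
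$$\partial_i y_j=\delta_{ij},\qquad \partial_iY=0.$$

Suppose $\sum_a u_ay^a=0$, where $u_a\in Y$ and $a\in\{0,\dots,p-1\}^{2d}$. If some $u_a$ is nonzero, choose such an $a$ of largest total degree. Applying $\partial^a$ gives $a!\,u_a=0$, a contradiction. Therefore the algebra map
$$Y\otimes k[X_1,\dots,X_{2d}]/(X_1^p,\dots,X_{2d}^p)\longrightarrow B,\qquad X_i\mapsto y_i,$$
is injective. This proves (a).

(b) Now this map is an isomorphism. Writing $\mathfrak m_Y=Y\cap\mathfrak m$ and $W=\mathfrak m_Y/\mathfrak m_Y^2$, we get
$$\mathfrak m/\mathfrak m^2=W\oplus\langle y_1,\dots,y_{2d}\rangle .$$
The Poisson bracket modulo $\mathfrak m$ is a bilinear form on this space, with radical $W$. Its pullback along the surjection
$$\phi:\mathfrak g\to\mathfrak m/\mathfrak m^2,\qquad x\mapsto\bar x-\chi(x),$$
is $\chi([-,-])$. Hence $\phi(\mathfrak g^e)=W$.

For $x\in\mathfrak g^e$ we have $\chi([x,\mathfrak g])=0$. So the derivation $\{\bar x,-\}$ preserves $\mathfrak m$, and $\phi$ intertwines it with $\operatorname{ad}x$. The map $\phi$ is also $H$-equivariant. Both $\mathfrak g^e$ and $H$ act trivially on $Y$, hence on $W$. Therefore $\phi$ kills $[\mathfrak g^e,\mathfrak g^e]$ and every $(h-1)\mathfrak g^e$, so $\dim W\le c_H(e)$.

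Thus $Y$ is generated by at most $c_H(e)$ elements with zero $p$th power. This proves (b). ∎

Taking $A=\operatorname{End}_k(S)$ for a simple module $S$, and $Z=k$, gives $\dim S\ge D$. In particular, minimal modules are simple.

## 4. Induced modules attain the bound

Fix a datum $(P,L)$ of rank $r$ and a minimal $U_\chi(\mathfrak l)$-module $V$.

Let $\varpi_1,\dots,\varpi_r$ be the differentials of a basis of the character group of $L$, extended by zero on $\mathfrak n_-\oplus\mathfrak n$. They are $L$-invariant and form a basis of $\kappa(\mathfrak z(\mathfrak l),-)$. They satisfy $\varpi_i(x^{[p]})=\varpi_i(x)^p$ for $x\in\mathfrak p$.

For $a\in k^r$, let $V_a$ be the $\mathfrak p$-module $V$ tensored with the character $\sum a_i\varpi_i$. For $x\in\mathfrak p$, the element $x^p-x^{[p]}$ acts on $V_a$ by
$$\chi(x)^p+\sum_i(a_i^p-a_i)\varpi_i(x)^p. \tag{1}$$
This depends only on $a$ modulo $\mathbb F_p^r$. In particular, $V_\epsilon$ is a minimal $U_\chi(\mathfrak l)$-module for each $\epsilon\in\mathbb F_p^r$.

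The simple modules $V_a$ are pairwise non-isomorphic. Indeed, $e_0\in\mathfrak l'$, so $V$ is minimal, hence simple, over $\mathfrak l'$. By Schur's lemma $\mathfrak l''$ acts on $V$ by scalars. The $\varpi_i$ vanish on the perfect algebra $\mathfrak l'$, so they are linearly independent on $\mathfrak l''$. Thus the action of $\mathfrak l''$ on $V_a$ determines $a$.

**Lemma 2.** *Suppose $V$ is stable under $H\le C\cap L$. There are an $H$-stable ideal $I$ of $U_\chi(\mathfrak g)$ and a central subalgebra $Z$ of $A=U_\chi(\mathfrak g)/I$ such that:*

(a) *$\dim A=D^2p^r$, $\dim Z=p^r$, and $H$ fixes $Z$ pointwise;*

(b) *every simple $A$-module is isomorphic to $\operatorname{Ind}V_\epsilon$ for some $\epsilon\in\mathbb F_p^r$.*

*Proof.* The modules $\operatorname{Ind}V_\epsilon$ need not be distinct, so we separate them by a deformation.

Choose $z\in\mathfrak z(\mathfrak l)$ with $\mathfrak g^z=\mathfrak l$. Write $\kappa(z,-)=\sum\zeta_i\varpi_i$, and choose $b\in k^r$ with $b_i^p-b_i=\zeta_i^p$. Let $R=k[t]$. Let $\mathcal U$ be the quotient of $R\otimes U(\mathfrak g)$ by the relations
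$$x^p-x^{[p]}=\chi(x)^p+\sum_i\big((tb_i)^p-tb_i\big)\varpi_i(x)^p\qquad(x\in\mathfrak g).$$
Its fibres at $t=0$ and $t=1$ are the reduced enveloping algebras for $\chi$ and $\kappa(z+e,-)$.

For $\epsilon\in\mathbb F_p^r$, twist the action of $\mathfrak p$ on $R\otimes V$ by $\sum(\epsilon_i+tb_i)\varpi_i$. By (1), this is a module for the $R$-subalgebra of $\mathcal U$ generated by $\mathfrak p$. Induce it to a $\mathcal U$-module $\mathcal M_\epsilon$. By the PBW theorem, $\mathcal M_\epsilon$ is $R$-free of rank $D$. Its fibre at $t=0$ is $\operatorname{Ind}V_\epsilon$. Put
$$\mathcal E=\prod_{\epsilon\in\mathbb F_p^r}\operatorname{End}_R(\mathcal M_\epsilon),\qquad
\mathcal A=\operatorname{im}(\mathcal U\to\mathcal E),\qquad
\mathcal Z=\mathcal A\cap Z(\mathcal E).$$

Since $\operatorname{ad}(z+e_0)$ is invertible on $\mathfrak n$, and orbits of unipotent groups on affine varieties are closed, we have $N\cdot(z+e_0)=z+e_0+\mathfrak n$. So some element of $N$ carries $z+e$ to $z+e_0$. Twisting by it does not change the $\mathfrak p$-modules $V_{\epsilon+b}$, because $N$ acts trivially on $\mathfrak p/\mathfrak n$. By (B), the fibres of the $\mathcal M_\epsilon$ at $t=1$ are therefore simple and pairwise non-isomorphic.

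By the density theorem, $\mathcal U\to\mathcal E$ is surjective at $t=1$. Hence $\mathcal E/\mathcal A$ is a torsion $R$-module. So $\mathcal A$ and $\mathcal Z$ are free of ranks $D^2p^r$ and $p^r$. Moreover, $\mathcal A/\mathcal Z\subseteq\mathcal E/Z(\mathcal E)$ is torsion-free. Thus $Z=\mathcal Z/t\mathcal Z$ is a central subalgebra of $A=\mathcal A/t\mathcal A$. The algebra $A$ is a quotient of $U_\chi(\mathfrak g)$, and the dimensions are as stated.

The group $H$ fixes $\chi$ and the $\varpi_i$, so it acts on $\mathcal U$. For $h\in H$, choose $T_h\in\operatorname{GL}(V)$ with $T_h(xv)=h(x)T_h(v)$ for $x\in\mathfrak l$. The maps $u\otimes v\mapsto h(u)\otimes T_hv$ define a unit of $\mathcal E$. The map $\mathcal U\to\mathcal E$ intertwines $h$ with conjugation by this unit. So $H$ acts on $\mathcal A$ and fixes $\mathcal Z$ pointwise. This proves (a).

For (b), let $J=\mathcal A\cap t\mathcal E$, the annihilator in $\mathcal A$ of $\bigoplus_\epsilon\operatorname{Ind}V_\epsilon$. The Artin–Rees lemma gives
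$$J^m\subseteq\mathcal A\cap t^m\mathcal E\subseteq t\mathcal A\qquad(m\gg0).$$
So $J$ has nilpotent image in $A$ and kills every simple $A$-module. The modules $\operatorname{Ind}V_\epsilon$ are minimal, hence simple, so they are the only simple $\mathcal A/J$-modules. ∎

**Proposition 3.** *Suppose $V$ is stable under $H\le C\cap L$, and $c_H(e)\le r$. Then every $H$-stable minimal $U_\chi(\mathfrak g)$-module $M$ is isomorphic to $\operatorname{Ind}V_\epsilon$ for some $\epsilon\in\mathbb F_p^r$.*

*Proof.* Suppose not, and take $I,A,Z$ from Lemma 2. By part (b) of that lemma, the maximal ideal $\operatorname{Ann}M$ does not contain $I$. Hence
$$U_\chi(\mathfrak g)/(I\cap\operatorname{Ann}M)\cong A\times\operatorname{End}_k(M).$$
This quotient by an $H$-stable ideal has dimension $D^2(p^r+1)$. Its central subalgebra $Z\times k$ has dimension $p^r+1$ and is fixed pointwise by $H$. Proposition 1 gives $p^r+1\le p^{c_H(e)}\le p^r$, a contradiction. ∎

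The same count supplies the stable modules that we need on Levi subalgebras.

**Lemma 4.** *Suppose $e$ has a datum of rank $r\ge c(e)$, that $p$ is odd, and that $\Gamma(e)$ is a $2$-group. Then there is a $G^e$-stable minimal $U_\chi(\mathfrak g)$-module.*

*Proof.* Use (A) and Lemma 2, with $H=1$, to obtain $I,A,Z$. We first show that $I$ is $G^e$-stable.

Let $g\in G^e$ and $A'=U_\chi(\mathfrak g)/(I\cap gI)$. Each simple $A'$-module is killed by $I$ or by $gI$, so it has dimension $D$. By Wedderburn's principal theorem, $A'$ contains a unital copy of $\operatorname{Mat}_D(k)$. Thus $A'=\operatorname{Mat}_D(S)$ for some algebra $S$.

Its quotient $A$ is $\operatorname{Mat}_D(\bar S)$, where $\bar S$ is the image of $S$. Since $Z\subseteq\bar S$, comparing dimensions gives $\bar S=Z$. Likewise, the image of $S$ modulo $gI$ is commutative. So $S$ is commutative, and hence central in $A'$. Proposition 1 gives $\dim S\le p^r$. Therefore $A'=A$ and $gI=I$.

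Now $G^e$ acts on $A=\operatorname{Mat}_D(Z)$ and permutes the local factors of $Z$. These correspond to the simple $A$-modules. The permutation action factors through the $2$-group $\Gamma(e)$. Since $\dim Z=p^r$ is odd, some factor is fixed. The corresponding simple module is minimal and $G^e$-stable. ∎

## 5. Comparison with characteristic zero

From now on $G$ is simple.

**Lemma 5.** *The group $C$ acts on $\mathfrak c$ through $\Gamma(e)$, and $c_C(e)$ has the same value as in characteristic zero.*

*Proof.* Since $p$ is very good, we may pass to the adjoint group without changing $\mathfrak g$.

Let $\mathcal O$ be a complete discrete valuation ring of characteristic zero with residue field $k$. Let $K$ be an algebraic closure of its fraction field. Lift $G$ to a split group scheme $\mathbf G$ over $\mathcal O$, and $\gamma$ to a cocharacter of a split maximal torus. Let $\mathbf G_0$ be the centraliser of $\gamma$. Lift $e$ to $\tilde e\in\mathfrak g_{\mathcal O}(2)$.

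The map $\operatorname{ad}e:\mathfrak g(i)\to\mathfrak g(i+2)$ is injective for $i<0$ and, by duality, surjective for $i\ge0$. By Nakayama's lemma, $\operatorname{ad}\tilde e$ is split injective or surjective in the same degrees. This has three consequences.

- The $\mathbf G_0(K)$-orbit of $\tilde e$ is dense in $\mathfrak g_K(2)$. By (C), $\tilde e$ therefore lies in the orbit corresponding to $e$, and $\gamma$ is associated to it.
- The centraliser $\mathfrak h$ of $\tilde e$ in $\mathfrak g_{\mathcal O}$ commutes with base change. Hence so does $\mathfrak c_{\mathcal O}=\mathfrak h/[\mathfrak h,\mathfrak h]$. Its two fibres have equal dimension by (C), so $\mathfrak c_{\mathcal O}$ is free.
- The orbit map $\mathbf G_0\to\mathfrak g_{\mathcal O}(2)$ of $\tilde e$ is smooth. So the stabiliser $\mathbf C$ of $\tilde e$ in $\mathbf G_0$ is smooth over $\mathcal O$. Its geometric fibres are $C$ and its characteristic zero counterpart $\tilde C$.

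In a smooth affine group scheme whose geometric fibres have reductive identity components, the relative identity component is open and closed [Co, Proposition 3.1.3]. Since $\operatorname{Spec}\mathcal O$ is connected, the group
$$\Gamma=\mathbf C(\mathcal O)/\mathbf C^\circ(\mathcal O)$$
therefore embeds in both $C/C^\circ$ and $\tilde C/\tilde C^\circ$. By Hensel's lemma, $\mathbf C(\mathcal O)\to C$ is surjective, so the first embedding is onto. The two component groups have the same order by (C), so the second is onto too.

The connected group $\tilde C^\circ$ acts trivially on $\mathfrak c_{\mathcal O}\otimes K$, since its Lie algebra does and $\operatorname{char}K=0$. Thus $\mathbf C(\mathcal O)$ acts on the free module $\mathfrak c_{\mathcal O}$ through $\Gamma$. Reducing to $k$ gives the first assertion.

Finally, $|\Gamma|$ is invertible in $\mathcal O$. The idempotent $|\Gamma|^{-1}\sum_{g\in\Gamma}g$ has the same rank on both fibres of $\mathfrak c_{\mathcal O}$. This gives the second assertion. ∎

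By (C) and Lemma 5, statements (D1)–(D3) hold over $k$.

## 6. Proof of the Theorem outside $T_2$

**Part 1.** If $e$ is rigid, take $\mathfrak p=\mathfrak g$. Otherwise (D1) gives a rigid datum of rank $c(e)$. Choose $V$ by (A), and apply Proposition 3 with $H=1$.

**Part 2.** By Part 1 we may assume that $e$ lies in more than one sheet. Then $G$ is not of type $A$, so $p$ is odd. We claim that it suffices to find a datum $(P,L)$ and a subgroup $H\le C\cap L$ such that:

- **(α)** $c_H(e)\le\dim\mathfrak z(\mathfrak l)$;
- **(β)** either $e_0=0$, or $e_0$ lies in a simple orthogonal or symplectic ideal $\mathfrak s$ of $\mathfrak l'$ and has Jordan type $\mu$ with $\mu_i-\mu_{i+1}\le1$ for all $i$.

Assume these hold. Then $e_0$ has a rigid datum in $L$ of rank $c(e_0)$, where $c(e_0)$ is computed in $\mathfrak l$. If $e_0=0$, this datum is $(L,L)$. Otherwise (D2) and (D1) give such a datum in $\mathfrak s$, and passing from $\mathfrak s$ to $\mathfrak l$ adds $\dim\mathfrak z(\mathfrak l)$ to both numbers. Also $\Gamma(e_0)$, computed in $L$, is a $2$-group.

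Lemma 4 for $L$ now gives an $L^{e_0}$-stable minimal module $V$. It is $H$-stable, because $H\subseteq L^{e_0}$. By (α) and Proposition 3, every $G^e$-stable minimal module has the form $\operatorname{Ind}V_\epsilon$. By (A) and Proposition 3 for $L$, with the trivial subgroup, each $V_\epsilon$ is induced from a minimal module with rigid $p$-character. Transitivity of induction proves the claim.

*Exceptional types.* By (D3), $e$ is even. Take $\mathfrak p=\bigoplus_{i\ge0}\mathfrak g(i)$, $L=C_G(\gamma)$ and $H=C$. Then $e_0=0$ and $\dim\mathfrak g^e=\dim\mathfrak g(0)$, so this is a datum satisfying (β). Its rank is the number of labels $2$ on the weighted Dynkin diagram. So (D3) gives (α).

*Types $B,C,D$.* Let $\lambda$ be the Jordan type of $e$. Choose a Jordan basis $v_{i,j}$, $1\le j\le\lambda_i$, of the natural module, with $ev_{i,j}=v_{i,j-1}$ and $v_{i,0}=0$. By [J2, §§3, 5], we can choose it so that $C$ preserves each space
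$$E_{m,j}=\langle v_{i,j}:\lambda_i=m\rangle,$$
and the form pairs $E_{m,j}$ only with $E_{m,m+1-j}$. Put
$$a_i=\sum_{l\ge i}\lfloor(\lambda_l-\lambda_{l+1})/2\rfloor,\qquad s=a_1=s(\lambda),\qquad\mu_i=\lambda_i-2a_i.$$
Then $a_i$ depends only on $\lambda_i$, and $\mu$ is a partition with $\mu_i-\mu_{i+1}\in\{0,1\}$.

For $1\le j\le a_i$, give $v_{i,j}$ weight $s+1-j$, and give $v_{i,\lambda_i+1-j}$ the opposite weight. Give the remaining basis vectors weight $0$. This defines a cocharacter of the orthogonal or symplectic group that commutes with $C$. Let $P$ and $L$ be the corresponding parabolic and Levi subgroups of $G$. Then $C\subseteq L$ and
$$\mathfrak l=\mathfrak{gl}_{n_1}\oplus\dots\oplus\mathfrak{gl}_{n_s}\oplus\mathfrak s,\qquad n_j=\#\{i:a_i\ge j\}\ge1,$$
where $\mathfrak s$ is the orthogonal or symplectic algebra of the zero weight space.

The element $e$ does not lower weights, so $e\in\mathfrak p$. Its component $e_0$ lies in $\mathfrak s$ and has Jordan type $\mu$. If $e_0\ne0$, then $\mathfrak s$ is simple, because for $\mathfrak{so}_m$ with $m\le4$ the only possible $\mu$ is $(1^m)$. So (β) holds.

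The centraliser dimension is
$$\dim\mathfrak g^e=\tfrac12\sum_i(2i-1)\lambda_i\mp\tfrac12\#\{i:\lambda_i\text{ odd}\},$$
with the minus sign in the orthogonal case [J2, §3]. Since $\lambda_i\equiv\mu_i\pmod2$, we get
$$\dim\mathfrak g^e-\dim\mathfrak s^{e_0}=\sum_i(2i-1)a_i=\sum_jn_j^2.$$
Thus $(P,L)$ is a datum, of rank at least $s$. By (D2), condition (α) holds with $H=C$.

This completes the proof of [GTW, Theorem 1.1]. ∎

## 7. The four orbits in $T_2$

These orbits lie in more than one sheet, so only Part 2 is at issue. In each case $\Gamma(e)=\mathbb Z/2$. We verify (α) and (β), using the notation of §5.

In characteristic zero, Fu [Fu, §§3.3, 3.4, 4] shows that $\tilde e$ is birationally induced from the pair in the table below. This means that it has a datum $(\tilde P,\tilde L)$ of that type with its whole centraliser contained in $\tilde P$. The third row is the composite of Fu's induction from $(E_7,A_3+A_2)$ with the first row. The values of $c_C$ come from [PT1, Tables 1–6].

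| Group | Orbit | $\tilde L$ | $\tilde e_0$ | Rank | $c_C$ |
|---|---|---|---|---|---|
| $E_7$ | $A_3+A_2$ | $D_5+A_1$ | $(2^2,1^6)\times0$ | 1 | 1 |
| $E_8$ | $A_3+A_2$ | $D_7$ | $(2^2,1^{10})$ | 1 | 1 |
| $E_8$ | $E_7(a_4)$ | $D_5+A_1$ | $(2^2,1^6)\times0$ | 2 | 2 |
| $E_8$ | $D_7(a_2)$ | $2A_3$ | $0$ | 2 | 2 |

Replace $\mathcal O$ by a finite extension over whose fraction field $\tilde P$ is defined. The scheme of parabolic subgroups is proper, so $\tilde P$ extends to a parabolic subgroup scheme $\mathbf P\subseteq\mathbf G$. Let $P$ be the corresponding parabolic subgroup of $G$.

Since $\mathbf P$ is closed and smooth, $\mathbf C(\mathcal O)\subseteq\mathbf P(\mathcal O)$ and $\tilde e\in\operatorname{Lie}\mathbf P$. Reducing to $k$ gives $C\subseteq P$ and $e\in\mathfrak p$.

As $p$ is odd, some semisimple $h\in C$ maps to the generator of $\Gamma(e)$. Choose a Levi factor $L$ of $P$ containing $h$, and put $H=\langle h\rangle$. Semicontinuity gives
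$$\dim\mathfrak l^{e_0}\ge\dim\tilde{\mathfrak l}^{\tilde e_0}=\dim\mathfrak g^e.$$
The reverse inequality always holds (§2), so we have equality.

In each row, the orbit of $\tilde e_0$ is the only nilpotent $\tilde L$-orbit of its dimension. So $e_0$ has the same type as $\tilde e_0$, and $(P,L)$ is a datum satisfying (β). Lemma 5 and the table give $c_H(e)=c_C(e)=\dim\mathfrak z(\mathfrak l)$, which is (α). The Theorem follows. ∎
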